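\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[left=1in, right=1in, bottom=1.15in, top=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RREV}{\mathit{RREV}}
\newcommand{\ER}{\mathit{ER}}

\title{Insightful Mining Equilibria from One Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the mining game of Zhang, Li, Li, Kong and Deng, each of $n$ pools spies on the others and chooses between honest and insightful mining. Their main theorem determines when the profiles with zero, one and two insightful pools are Nash equilibria. Its proof relies on an inequality for a large rational function of two variables and on a numerical case analysis.

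We give a short, self-contained proof. One identity shows that the best response of a pool is decided by the sign of a sum with one term for the pool itself and one for each insightful rival. For all but the two largest pools no term is positive, and each part of the theorem then takes a few lines. We also give a short proof of the other theorem of Zhang et al., that an insightful pool earns more than a selfish pool of equal power. Neither proof uses a stationary distribution.
\end{abstract}

\section{Introduction}\label{sec:intro}

Bitcoin~\cite{nakamoto} pays its miners for the blocks they place on the main chain, and most miners work in pools. When everyone follows the protocol, a pool's share of the rewards equals its share of the mining power. Eyal and Sirer~\cite{es} showed that a large pool can do better by \textit{selfish mining}, that is, by hiding blocks and releasing them so as to displace the blocks of others.

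Zhang, Li, Li, Kong and Deng~\cite{zhang} proposed a response called \textit{insightful mining}, in which a pool learns the length of a rival's hidden branch from an undercover miner. They then studied the game in which every pool may be honest or insightful. Their main result characterizes its equilibria, and implies that there is always one in which at most two pools hide blocks. The number two comes out of a computation, which prompts the following question.

\begin{center}
\textit{Is there a simple reason why a third pool gains nothing by hiding blocks?}
\end{center}

\subsection{Our Contributions}

Let $m_1\ge\dots\ge m_n$ be the mining powers and $Q$ the set of insightful pools. We show directly from the mining rules (Proposition~\ref{prop:identity}) that the relative revenue of pool $i$ is
\[
4m_i-1-\frac{\Delta_i(Q)}{L(Q)},
\qquad\text{where}\qquad
\Delta_i(Q)=3m_i-1+\sum_{j\in Q\setminus\{i\}}a_j\,(2m_i+m_j-1).
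\]
The $a_j$ are positive weights, and $L(Q)$ is the expected growth of the main chain in one round. When pool $i$ turns insightful, $L$ increases and $\Delta_i$ stays the same. So the sign of $\Delta_i$ decides its best response. This answers the question: for $i\ge3$ and any $j$ we have $2m_i+m_j\le m_1+m_2+m_3\le1$, so no term of $\Delta_i$ is positive. The full characterization (Theorem~\ref{thm:equilibria}) follows by looking at $\Delta_1$ and $\Delta_2$.

For comparison, the proof in~\cite{zhang}, which is the only earlier one we know, has four steps.
\begin{enumerate}
\item[(a)] It computes the payoffs from the stationary distribution of an infinite Markov chain.
\item[(b)] It solves a separate rational inequality for the first, the second and the third pool to deviate. This gives thresholds $1/3$, $g(m_1)$ and $h(m_1,m_2)$, where $h$ is a quotient of polynomials with eleven and eight terms.
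\item[(c)] It uses the inequality $m_1+m_2+h(m_1,m_2)\ge1$, stated without derivation, on a region bounded by rational curves.
\item[(d)] It treats the largest pool by a case split at $m_1=0.35$, using numerical bounds on $g$, the monotonicity of $g$ on an interval, and the inequality $g(g(m_1))\le m_1$.
\end{enumerate}
Here (a) becomes one random-walk expectation and (b) becomes the identity above. Steps (c) and (d) become linear inequalities that come from the ordering of the powers. The argument also proves more. Honest mining is a weakly dominant strategy for all but the two largest pools (Claim~\ref{claim:small}), and the list of pure equilibria is complete up to relabeling, with a single exception (Proposition~\ref{prop:complete}).

The other theorem of~\cite{zhang} is the dominating theorem. We prove it in Section~\ref{sec:strategy} by comparing rounds according to their first two blocks. A reader who wants only the main theorem can go from Section~\ref{sec:prelim} straight to Section~\ref{sec:game}. The only outside results we use are Wald's identity and the strong law of large numbers.

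\subsection{Related Work}

The two models, Theorems~\ref{thm:domination} and~\ref{thm:equilibria}, and Corollary~\ref{cor} are due to Zhang et al.~\cite{zhang}. The Markov chain method goes back to Eyal and Sirer~\cite{es}. Part~(1) of Theorem~\ref{thm:equilibria} is their threshold of $1/3$ for a selfish pool that gets no support in ties.

The closest work in method is that of Grunspan and P\'erez-Marco, who analyzed a single selfish pool one attack cycle at a time, first with martingales~\cite{gpm18} and then with Dyck words~\cite{gpm19}. Our use of rounds is their idea, and nothing in Section~\ref{sec:prelim} is new. For $|Q|=1$, our $L(Q)$ is their formula for the expected number of main-chain blocks in a cycle. Sapirshtein, Sompolinsky and Zohar~\cite{ssz} handled relative revenue by subtracting a multiple $\rho$ of the total reward from the pool's own reward. What we add is the choice $\rho=4m_i-1$, which makes this difference independent of the strategy of pool $i$, and the resulting term-by-term sign argument.

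Lee and Kim~\cite{lk} observed earlier that a selfish pool leaks information to its members. Gal and Szabo~\cite{gs} studied how a third party can exploit the slower chain growth caused by a selfish pool. The same effect appears in the original proof of the dominating theorem and in ours. Equilibria have also been studied for semi-selfish miners by Marmolejo-Coss\'io et al.~\cite{semi}, and for a modified fork-choice rule by Mueller-Frank, Pan and Tamuz~\cite{mpt}. Those results concern different games.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rounds and Relative Revenue}

One block is found in each time slot. The finders of different blocks are independent, and each pool is the finder with probability equal to its mining power. Publication is instantaneous, and every main-chain block pays one unit to its finder. If $W_i(T)$ is the reward of pool $i$ in the first $T$ slots, its utility is the \textit{relative revenue}
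\[
\RREV_i\coloneqq\E\left[\liminf_{T\to\infty}\frac{W_i(T)}{\sum_jW_j(T)}\right].
\]
Mining proceeds in independent, identically distributed \textit{rounds}. Each starts with all pools on the same chain and nothing hidden, and each completed round pays for at least one block. Let $\ER_i\in[0,\infty]$ be the expected reward of pool $i$ in one round.

\begin{claim}\label{claim:rounds}
Suppose that rounds end almost surely. If every $\ER_j$ is finite, then $\RREV_i=\ER_i/\sum_j\ER_j$. If exactly one is infinite, then that pool has relative revenue $1$ and the others have $0$.
\end{claim}

\begin{proof}
The number $N$ of rounds completed by slot $T$ tends to infinity, and $W_i(T)$ lies between the rewards of pool $i$ in the first $N$ and the first $N+1$ rounds. By the strong law of large numbers for nonnegative variables, $W_i(T)/N\to\ER_i$ almost surely. Now take ratios.
\end{proof}

\subsection{Selfish Mining}

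Suppose a pool of power $p$ finds and hides the first two blocks of a round, and everybody else works on one rival branch. The pool's lead starts at $2$, rises by one with each of its own blocks, and falls by one with each other block. When the lead reaches $1$, the pool publishes its branch, which wins, and the round ends. We call this a \textit{run}. As in~\cite{es,zhang}, the branch is paid in installments: one unit whenever the lead falls, and one more at the end. These add up to its length.

\begin{claim}\label{claim:run}
If $p<1/2$, a run ends almost surely, and the expected length of the winning branch is
\[
\kappa(p)\coloneqq2+\frac{p}{1-2p}=\frac{2-3p}{1-2p}.
\]
\end{claim}

\begin{proof}
Let $\tau$ be the number of steps until the lead is $1$. The steps are independent with mean $-(1-2p)$. By Wald's identity, the expected net fall up to any stopping time $\sigma$ of finite mean is $(1-2p)\E[\sigma]$. Taking $\sigma=\min\{\tau,t\}$ gives $(1-2p)\E[\sigma]\le1$ for all $t$, so $\E[\tau]<\infty$. Taking $\sigma=\tau$ then gives $\E[\tau]=1/(1-2p)$. Exactly $(\tau-1)/2$ of the steps go up, so the branch has length $2+(\tau-1)/2$.
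\end{proof}

\section{Insightful Mining Strategy}\label{sec:strategy}

\subsection{Model and Strategy}

There are three pools: a selfish pool $S$ of power $\alpha$, an insightful pool $I$ of power $\beta$, and an honest pool $H$ of power $1-\alpha-\beta$. We label a round by the finders of its opening blocks. The process of~\cite[Section~3 and Table~1]{zhang} then has four cases.

\medskip
\textit{Case 1: the opening $H$.} The block is published and paid, and the round ends.

\textit{Case 2: the openings $SH$, $IH$, $SI$, $IS$.} The two blocks are published and form a tie. If $S$ or $I$ owns one of them, it mines on that block. After $SH$, pool $I$ mines on the block of $H$. After $IH$, pool $S$ chooses a side uniformly at random, and $H$ does so in every tie. The third block ends the round, and it is paid together with its parent.

\textit{Case 3: the opening $SS$.} Pool $S$ makes a run.

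\textit{Case 4: the opening $II$.} Pool $I$ hides its branch until its lead over the longest other branch is $1$, and it is paid as in a run. The other pools receive nothing. Meanwhile $S$ mines selfishly against $H$. Thus the lead rises by one with each block of $I$ and falls by one with each block of $S$. A block of $H$ leaves the lead unchanged if $S$ has hidden blocks, and lowers it by one otherwise.

\subsection{The Dominating Theorem}

\begin{theorem}[{\cite[Theorem 3.1]{zhang}}]\label{thm:domination}
If $0<\alpha=\beta<1/2$, then $\RREV_I>\RREV_S$.
\end{theorem}

\begin{proof}
Write $p=\alpha=\beta$. By Claim~\ref{claim:run}, only a round with opening $II$ can last forever with positive probability. If it can, then almost surely such an endless round occurs. From then on only $I$ is paid, and it is paid at each of the infinitely many blocks of $S$. Hence $\RREV_I=1$ and $\RREV_S=0$.

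Now suppose that rounds end almost surely. In a tie the third block is always paid, and an earlier block is paid with probability equal to the power mining on it. That power is $p+(1-2p)/2=1/2$ for a block of $S$ or $I$ after $SH$, $SI$ or $IS$. It is $p+(1-p)/2$ for the block of $I$ after $IH$. After $II$, the lead is never smaller than it would be in a run with the same sequence of finders. So the round lasts at least as long as that run, and $I$ wins at least as many blocks. The conditional expected rewards are therefore as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
\text{Opening}&\text{Probability}&\text{Reward of }S&\text{Reward of }I\\\hline
H&1-2p&0&0\\
SH&p(1-2p)&p+\frac12&p\\
IH&p(1-2p)&p&p+\frac12+\frac p2\\
SI\text{ or }IS&2p^2&p+\frac12&p+\frac12\\
SS&p^2&\kappa(p)&0\\
II&p^2&0&\text{at least }\kappa(p)
\end{array}
\]
Thus $\ER_I\ge\ER_S+p^2(1-2p)/2$. Since $\ER_S$ is finite and $\ER_H\le2$, Claim~\ref{claim:rounds} gives the result, whether or not $\ER_I$ is finite.
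\end{proof}

\section{The Mining Game and Equilibria}\label{sec:game}

\subsection{Strategy Space}

A \textit{mining game} has $n$ pools with powers $1/2>m_1\ge\dots\ge m_n>0$ that sum to $1$.\footnote{The bound $m_1<1/2$ is implicit in~\cite{zhang}, whose payoff formula requires it. The theorem is false without it; see Section~\ref{sec:discussion}.} Each pool chooses \textit{RHonest} (refined honest mining) or \textit{Insightful}. We identify a pure strategy profile with the set $Q$ of insightful pools. Every pool has a spy in every other, so hiding is always detected. A round whose first block is found by pool $j$ goes as follows~\cite[Section~4]{zhang}.

If $j\notin Q$, the block is published and paid, and the round ends. If $j\in Q$, the block is hidden, and all other pools, insightful or not, mine openly on one rival branch for the rest of the round. If $j$ also finds the second block, it makes a run. Otherwise there is a \textit{tie}, with $j$ on one side and everybody else on the other. The third block then ends the round, and the two blocks of the winning branch are paid.

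\subsection{Expected Reward Functions}

Put $a_j\coloneqq m_j(1-m_j)/(1-2m_j)>0$, and define
\[
L(Q)\coloneqq1+\sum_{j\in Q}a_j(1-m_j),
\qquad
\Delta_i(Q)\coloneqq3m_i-1+\sum_{j\in Q\setminus\{i\}}a_j(2m_i+m_j-1).
\]

\begin{proposition}\label{prop:identity}
For every profile $Q$ and every pool $i$,
\begin{equation}\label{eq:identity}
\RREV_i(Q)=4m_i-1-\frac{\Delta_i(Q)}{L(Q)}.
\end{equation}
Consequently, Insightful is a best response of pool $i$ if and only if $\Delta_i(Q)\ge0$, and RHonest is a best response if and only if $\Delta_i(Q)\le0$.
\end{proposition}

\begin{proof}
A round is a tie opened by $j\in Q$ with probability $m_j(1-m_j)=a_j(1-2m_j)$. In such a round every pool $i$ expects $2m_i$. Indeed, $j$ wins both blocks with probability $m_j$. With probability $1-m_j$ the rival branch wins, and each of its two blocks then belongs to $i\ne j$ with probability $m_i/(1-m_j)$.

Outside ties, pool $i$ is paid only in rounds that it opens. These contribute $m_i$ to $\ER_i$ if $i\notin Q$. If $i\in Q$, then by Claim~\ref{claim:run} they contribute
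\[
m_i^2\,\kappa(m_i)=m_i\cdot\frac{(1-2m_i)+(1-m_i)(3m_i-1)}{1-2m_i}=m_i+a_i(3m_i-1).
\]
Therefore
\begin{equation}\label{eq:ER}
\ER_i=m_i+\mathbf 1_{i\in Q}\,a_i(3m_i-1)+m_i\sum_{j\in Q}a_j(2-4m_j).
\end{equation}
Summing over $i$ gives $\sum_i\ER_i=L(Q)$, so $\RREV_i(Q)=\ER_i/L(Q)$ by Claim~\ref{claim:rounds}. Since $(4m_i-1)(1-m_j)-m_i(2-4m_j)=2m_i+m_j-1$, we get
\[
(4m_i-1)L(Q)-\ER_i=3m_i-1+\sum_{j\in Q}a_j(2m_i+m_j-1)-\mathbf 1_{i\in Q}\,a_i(3m_i-1).
\]
The last term cancels the summand $j=i$, which leaves $\Delta_i(Q)$. This proves~\eqref{eq:identity}.

When pool $i$ joins $Q$, the numerator $\Delta_i$ is unchanged and the positive denominator $L$ strictly increases. So the change in $\RREV_i$ has the sign of $\Delta_i$.
\end{proof}

Formula~\eqref{eq:ER} agrees with the payoffs in~\cite[Proposition~4.1]{zhang} up to their common factor $c$. It also shows where $4m_i-1$ comes from. By turning insightful, pool $i$ changes the total reward per round by $a_i(1-m_i)$, and its own reward by exactly $4m_i-1$ times that amount.

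\subsection{Equilibria Characterization}

\begin{theorem}[{\cite[Theorem 4.2]{zhang}}]\label{thm:equilibria}
Let $g(y)\coloneqq\dfrac{-y^3+2y^2+y-1}{2y^2+4y-3}$. In every mining game,
\begin{enumerate}
\item[(1)] $Q=\emptyset$ is a Nash equilibrium exactly when $m_1\le1/3$;
\item[(2)] $Q=\{1\}$ is a Nash equilibrium exactly when $m_1\ge1/3$ and $m_2\le g(m_1)$;
\item[(3)] $Q=\{1,2\}$ is a Nash equilibrium exactly when $m_1\ge1/3$ and $m_2\ge g(m_1)$.
\end{enumerate}
\end{theorem}

The three conditions cover all mining games, so the corollaries of~\cite{zhang} follow.

\begin{corollary}\label{cor}
Every mining game has a pure Nash equilibrium with $|Q|\le2$. If $m_1\le1/3$, one can take $Q=\emptyset$.
\end{corollary}

We first show that only pools $1$ and $2$ need to be checked.

\begin{claim}\label{claim:small}
For $i\ge3$ and every $Q$, we have $\Delta_i(Q)\le3m_i-1\le0$. So RHonest is a best response of pool $i$, whatever the other pools do.
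\end{claim}

\begin{proof}
For every $j$, including $j=i$, we have $2m_i+m_j\le m_3+m_2+m_1\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equilibria} (1)]
We have $\Delta_i(\emptyset)=3m_i-1$. These are all nonpositive exactly when $m_1\le1/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equilibria} (2)]
The profile is an equilibrium exactly when $\Delta_1(\{1\})\ge0\ge\Delta_2(\{1\})$. Here $\Delta_1(\{1\})=3m_1-1$ and
\begin{equation}\label{eq:second}
\Delta_2(\{1\})=(3m_2-1)+a_1(m_1+2m_2-1)=(3+2a_1)\bigl(m_2-g(m_1)\bigr),
\end{equation}
because
\[
\frac{1+a_1(1-m_1)}{3+2a_1}=\frac{1-m_1-2m_1^2+m_1^3}{3-4m_1-2m_1^2}=g(m_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equilibria} (3)]
Since $\Delta_2(\{1,2\})=\Delta_2(\{1\})$, pool $2$ is playing a best response exactly when $m_2\ge g(m_1)$. It remains to show that this condition implies both $m_1\ge1/3$ and $\Delta_1(\{1,2\})\ge0$.

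The condition forces $m_1+2m_2\ge1$. Otherwise $3m_2\le m_1+2m_2<1$, and both terms in the middle of~\eqref{eq:second} would be negative. Hence
\[
3m_1\ge2m_1+m_2\ge m_1+2m_2\ge1.
\]
This gives $m_1\ge1/3$ and $\Delta_1(\{1,2\})=(3m_1-1)+a_2(2m_1+m_2-1)\ge0$.
\end{proof}

The theorem is now proved. The same signs tell us whether any other profile can be an equilibrium.

\begin{proposition}\label{prop:complete}
Up to relabeling pools of equal power, the only pure Nash equilibrium not listed in Theorem~\ref{thm:equilibria} is $Q=\{1,2,3\}$ in the game $(1/3,1/3,1/3)$.
\end{proposition}

\begin{proof}
If an equilibrium $Q$ contains some $i\ge3$, then $0\le\Delta_i(Q)\le3m_i-1$, so the game is $(1/3,1/3,1/3)$. In that game every $\Delta_i$ vanishes and all profiles are equilibria. Those with $|Q|\le2$ are relabelings of the listed ones.

The only other unlisted profile is $Q=\{2\}$. If it is an equilibrium, then $\Delta_2(Q)=3m_2-1\ge0$. Hence $2m_1+m_2\ge1$, and so $0\ge\Delta_1(Q)\ge3m_1-1$. Thus $m_1=m_2=1/3$, and $Q$ is a relabeling of $\{1\}$.
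\end{proof}

\section{Discussion}\label{sec:discussion}

Identity~\eqref{eq:identity} describes how the pools influence one another. An insightful rival $j$ raises $\Delta_i$ exactly when $2m_i>1-m_j$, that is, when pool $i$ holds a majority of the power outside pool $j$. Only the two largest pools can hold such a majority, and only they can exceed $1/3$ of the total. This is why the number two appears in the theorem.

The restriction $m_1<1/2$ cannot be dropped. Suppose $m_1\ge1/2>m_2$ and pool $1$ is insightful. If $m_1=1/2$, its runs end but have infinite expected length. If $m_1>1/2$, one of them eventually lasts forever. Either way it has relative revenue $1$, whatever the others do. Both $\{1\}$ and $\{1,2\}$ are then equilibria regardless of $m_2$, so the threshold $g$ no longer separates them.

As in~\cite{zhang}, the equilibria here are those of the game with two strategies per pool. It would be interesting to know whether a similar criterion holds when pools may choose among more general rules for releasing hidden blocks.

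\end{document}
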